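\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}

\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weak type bounds for rough maximal singular integrals]{A short proof of weak type bounds for rough maximal singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhojak and Mohanty proved that the rough maximal singular integral $T_\Omega^*$ is of weak type $L\log\log L$ whenever $\Omega\in L\log L(\Sp^{d-1})$ has mean zero. We give a short proof of this theorem, in the stronger weak $(1,1)$ form due to Lai. The only result on rough operators that we assume is the $L^2$ bound of Calder\'on and Zygmund. The argument needs no $L^1$ multiplier estimate, no interpolation and no Rademacher--Menshov inequality.
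\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq2$ and let $\Omega\in L^1(\Sp^{d-1})$ have mean zero with respect to the surface measure $d\theta$. The maximal singular integral with rough kernel $\Omega$ is
\[
T_\Omega^*f(x)=\sup_{\epsilon>0}\abs{T_\Omega^\epsilon f(x)},\qquad
T_\Omega^\epsilon f(x)=\int_{\abs{y}>\epsilon}\frac{\Omega(y/\abs{y})}{\abs{y}^d}f(x-y)\,dy.
\]
Its companions are the principal value operator $T_\Omega=\lim_{\epsilon\to0}T_\Omega^\epsilon$ and the maximal function
\[
M_\Omega f(x)=\sup_{r>0}\frac1{r^d}\int_{\abs{y}\leq r}\abs{\Omega(y/\abs{y})f(x-y)}\,dy.
\]
We write $\norm{\Omega}_{L\log L}$ for the Luxemburg norm associated with $t\log(e+t)$. The method of rotations gives the following classical result; see also \cite[\S5.2]{G}.

\begin{theorem}[\cite{CZ}]\label{CZ}
If $\Omega\in L\log L(\Sp^{d-1})$ has mean zero, then
\[\norm{T_\Omega^*g}_2\leq C_d\norm{\Omega}_{L\log L}\norm{g}_2,\qquad g\in L^2(\R^d).\]
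\end{theorem}

The endpoint theory came much later. The weak $(1,1)$ bound for $M_\Omega$ is due to Christ \cite{C} and to Christ and Rubio de Francia \cite{CR}. For $T_\Omega$ it was obtained in the plane in \cite{CR,Hof}, and in every dimension by Seeger \cite{S}. Honz\'ik \cite{H} proved a local $L(\log\log L)^{2+\epsilon}$ estimate for $T_\Omega^*$ with bounded $\Omega$. The main theorem of Bhojak and Mohanty \cite[Theorem 1.1]{BM} says that, for $\Omega\in L\log L(\Sp^{d-1})$, the operator $T_\Omega^*$ is of \emph{weak type $L\log\log L$}:
\begin{equation}\label{loglog}
\abs{\{T_\Omega^*f>\alpha\}}\leq\frac{C_\Omega}{\alpha}\int_{\R^d}\abs{f}\log\log\Bigl(e^2+\frac{\abs{f}}{\alpha}\Bigr),\qquad\alpha>0.
\end{equation}
Lai \cite{L} later removed the double logarithm; see \cite{LX,CL} for extensions. Our purpose is to give a simpler proof of \eqref{loglog}, and the proof yields Lai's inequality at no extra cost.

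\begin{theorem}\label{Main}
Suppose that $\Omega\in L\log L(\Sp^{d-1})$ has mean zero. For all $f\in L^1(\R^d)$ and $\alpha>0$,
\[
\abs{\{T_\Omega^*f>\alpha\}}\leq \frac{C_d}{\alpha}\norm{\Omega}_{L\log L}\norm{f}_1.
\]
In particular, since $\log\log(e^2+t)\geq\log2$ for $t\geq0$, the inequality \eqref{loglog} holds.
\end{theorem}

The simplest earlier proof that we know is the one of Bhojak and Shrivastava \cite{BS}, which streamlines \cite{L} and also gives jump inequalities. Like \cite{BM}, it starts from the two microlocal estimates of \cite{S}, one in $L^2$ and one in $L^1$. These are merged into a single $L^2$ estimate by interpolation. A set on which too many cubes overlap is then discarded, and the Rademacher--Menshov theorem is applied on its complement. Truncations between consecutive dyadic radii need a further argument; in \cite{BM,L} they are handled by quoting the weak $(1,1)$ bound for $M_\Omega$. We simplify this scheme in three places.

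First, we prove the single $L^2$ estimate directly (Lemma \ref{L2}). The term that Seeger bounds in $L^1$ is bounded here in $L^2$, by Plancherel's theorem and the Sobolev inequality on a cube. The frequency cutoffs can therefore be characteristic functions, and their kernels never have to be estimated. Secondly, we control the supremum by cutting the sum into blocks of one fixed length (Lemma \ref{max}). An incomplete block is uniformly small, and the complete blocks are summed by the Cauchy--Schwarz inequality. This replaces both the Rademacher--Menshov theorem and the set of large overlap. Thirdly, neither lemma uses the cancellation of $\Omega$. Applying them also to $\abs{\Omega}$ takes care of the intermediate radii, so the theorem on $M_\Omega$ is not needed.

Several ingredients are borrowed. The decomposition into sectors and the estimate of the term $F'$ in Lemma \ref{L2} are Seeger's \cite{S}, and the splitting of $\Omega$ by size is as in \cite{CR,S}. The idea of sorting nested cubes into generations comes from Krause and Lacey \cite{KL} and was used for $T_\Omega^*$ in \cite{L}. From \cite{BS} we take the use of shifted grids, which allows the $L^2$ estimate to be applied to subfamilies of cubes without change. Our grids are those of the three lattice theorem \cite{LN}. Blocking is familiar from the strong law of large numbers for bounded uncorrelated variables. Everything we need from these sources is proved below. The weighted estimate and the kernels with a rough radial factor, also studied in \cite{BM}, are not considered here.

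The proof of Theorem \ref{Main} occupies \S2. Constants implied by $\lesssim$ depend on $d$ alone. Dyadic cubes are the sets $Q=2^j(a+[0,1)^d)$ with $j\in\Z$ and $a\in\Z^d$. We write $l(Q)=2^{j(Q)}$ for the side length of $Q$ and $3Q$ for its concentric triple. The Fourier transform is $\widehat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}\,dx$.

\section{Proof of Theorem \ref{Main}}
By homogeneity and sublinearity we may assume that
\begin{equation}\label{normal}
f\geq0,\qquad\int_{\Sp^{d-1}}\abs{\Omega}\log(e+\abs{\Omega})\,d\theta\leq1,
\end{equation}
and it suffices to show that $\abs{\{T_\Omega^*f>C_0\}}\lesssim\norm{f}_1$ for some $C_0=C_0(d)$.

Fix a non-negative $\beta\in C_c^\infty((\frac14,1))$ with $\sum_{j\in\Z}\beta(2^{-j}r)=1$ for $r>0$. For any $\omega\in L^1(\Sp^{d-1})$, with or without mean zero, put
\[
K_j^\omega(x)=\beta(2^{-j}\abs{x})\frac{\omega(x/\abs{x})}{\abs{x}^d},\qquad
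S_\omega h=\sup_{k\in\Z}\,\abs[\Big]{\sum_{j>k}K_j^\omega*h}.
\]
The kernel $K_j^\omega$ is supported in $\{2^{j-2}<\abs{x}<2^j\}$ and satisfies
\begin{equation}\label{size}
\norm{K_j^\omega}_1\lesssim\norm{\omega}_1,\qquad\norm{K_j^\omega}_\infty\lesssim2^{-jd}\norm{\omega}_\infty.
\end{equation}
In polar coordinates one sees that the integral of $\abs{K_j^\omega}$ over any unit ball is $\lesssim2^{-j}\norm{\omega}_1$. So $\sum_{j>k}\abs{K_j^\omega}*\abs{h}$ is finite almost everywhere for $h\in L^1$, which justifies the rearrangements of series made below.

\subsection{Decomposition of the function}
Let $\F$ be the family of maximal dyadic cubes on which the average of $f$ exceeds $1$. Let $g$ equal that average on each $Q\in\F$ and equal $f$ elsewhere. Set $b=f-g$ and $b_Q=b\chi_Q$. The cubes of $\F$ are disjoint, $0\leq g\leq2^d$ almost everywhere, $\norm{g}_1=\norm{f}_1$, and
\begin{equation}\label{cz}
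\int b_Q=0,\qquad\norm{b_Q}_1\lesssim\abs{Q},\qquad\sum_{Q\in\F}\abs{Q}\leq\norm{f}_1.
\end{equation}
In particular only finitely many cubes of $\F$ exceed any given size, and the set $E=\bigcup_{Q\in\F}3Q$ has measure $\lesssim\norm{f}_1$.

If $2^{k-2}\leq\epsilon<2^{k-1}$, the supports of the kernels show that
\[
\abs{T_\Omega^\epsilon b}\leq\abs[\Big]{\sum_{j>k}K_j^\Omega*b}+\bigl(K_{k-1}^{\abs{\Omega}}+K_k^{\abs{\Omega}}\bigr)*\abs{b}.
\]
Now $\abs{b}\leq f+g\leq b+2^{d+1}$, and $K_j^{\abs{\Omega}}*b\leq2S_{\abs{\Omega}}b$ because each term of a series is the difference of two tails. Hence
\begin{equation}\label{pointwise}
T_\Omega^*f\lesssim1+T_\Omega^*g+S_\Omega b+S_{\abs{\Omega}}b\qquad\text{a.e.}
\end{equation}

\subsection{Estimate for the good part}
Theorem \ref{CZ} gives
\begin{equation}\label{good}
\abs{\{T_\Omega^*g>1\}}\lesssim\norm{g}_2^2\lesssim\norm{f}_1.
\end{equation}
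The cancellation of $\Omega$ plays no further role.

\subsection{An estimate of Seeger type}
In the next two lemmas we fix an integer $s\geq1$ and a function $\omega$ with $\norm{\omega}_\infty\leq1$, and we write
\[
u_Q=K_{j(Q)+s}^\omega*b_Q,\qquad Q\in\F.
\]
We shall use the Sobolev--Poincar\'e inequality
\begin{equation}\label{sobolev}
\norm[\Big]{v-\frac1{\abs{Q}}\int_Qv}_{L^\infty(Q)}\lesssim\abs{Q}^{-1/2}\sum_{n=1}^dl(Q)^n\norm{\nabla^nv}_{L^2(Q)},\qquad v\in W^{d,2}(Q).
\end{equation}
For the unit cube this is the embedding $W^{d,2}\subset L^\infty$ combined with Poincar\'e's inequality, and the general case follows by scaling.

\begin{lemma}\label{L2}
For every finite family $\G\subset\F$,
\[
\norm[\Big]{\sum_{Q\in\G}u_Q}_2^2\lesssim2^{-s/2}\sum_{Q\in\G}\abs{Q}.
\]
\end{lemma}

\begin{proof}
Put
\[
\delta=2^{-s/2},\quad V=\sum_{Q\in\G}\abs{Q},\quad\G_j=\{Q\in\G:l(Q)=2^{j-s}\},\quad B_j=\sum_{Q\in\G_j}b_Q.
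\]
Let $\{e_\nu\}$ be a maximal $\delta$-separated subset of $\Sp^{d-1}$; it has $\lesssim\delta^{1-d}$ points. Partition the sphere into measurable sets $\Sigma_\nu\subset\{\theta:\abs{\theta-e_\nu}\leq\delta\}$, and define
\[
K_{j,\nu}=K_j^{\omega\chi_{\Sigma_\nu}},\qquad F_\nu=\sum_jK_{j,\nu}*B_j,\qquad\Gamma_\nu=\{\xi:\abs{e_\nu\cdot\xi}\leq2\delta\abs{\xi}\}.
\]
Then $\sum_{Q\in\G}u_Q=\sum_\nu F_\nu=F'+F''$, where
\[
\widehat{F'}=\sum_\nu\chi_{\Gamma_\nu}\widehat{F_\nu},\qquad\widehat{F''}=\sum_\nu(1-\chi_{\Gamma_\nu})\widehat{F_\nu}.
\]

\emph{Estimate for $F'$.} Fix $\nu$ and consider the tube
\[
\tau=\{te_\nu+y:\abs{t}\leq1,\ y\perp e_\nu,\ \abs{y}\leq\delta\}.
\]
It is convex and symmetric, $\abs{\tau}\lesssim\delta^{d-1}$, and $\abs{K_{j,\nu}}\lesssim2^{-jd}\chi_{2^j\tau}$. So for $i\leq j$,
\[
\int\abs{K_{j,\nu}(x-y)K_{i,\nu}(x-z)}\,dx\lesssim\delta^{d-1}2^{-jd}\chi_{2^{j+1}\tau}(z-y).
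\]
Expanding the square, we obtain
\[
\norm{F_\nu}_2^2\lesssim\delta^{d-1}\sum_j\int\abs{B_j(y)}\Bigl(2^{-jd}\sum_{i\leq j}\int_{y+2^{j+1}\tau}\abs{B_i(z)}\,dz\Bigr)dy.
\]
A cube of $\G_i$ with $i\leq j$ has side at most $2^j\delta$. If it meets $y+2^{j+1}\tau$, it therefore lies in $y+(2+\sqrt d)2^j\tau$. Since the cubes are disjoint and $\norm{b_Q}_1\lesssim\abs{Q}$, the expression in parentheses is $\lesssim\delta^{d-1}$. Thus $\norm{F_\nu}_2^2\lesssim\delta^{2d-2}V$.

A point $\xi\neq0$ belongs to $\lesssim\delta^{2-d}$ of the sets $\Gamma_\nu$, because the corresponding $e_\nu$ are $\delta$-separated and lie in a band of width $\lesssim\delta$ about the equator $\xi^\perp\cap\Sp^{d-1}$. Plancherel's theorem and the Cauchy--Schwarz inequality now give
\[
\norm{F'}_2^2\lesssim\delta^{2-d}\sum_\nu\norm{F_\nu}_2^2\lesssim\delta^{2-d}\,\delta^{1-d}\,\delta^{2d-2}\,V=\delta V.
\]

\emph{Estimate for $F''$.} We have $\widehat{F''}=\sum_jm_j\widehat{B_j}$ with $m_j=\sum_\nu(1-\chi_{\Gamma_\nu})\widehat{K_{j,\nu}}$. Let $\psi(r)=\beta(r)/r$, a function in $C_c^\infty(\R)$. In polar coordinates,
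\[
\widehat{K_{j,\nu}}(\xi)=\int_{\Sigma_\nu}\omega(\theta)\,\widehat\psi(2^j\theta\cdot\xi)\,d\theta.
\]
If $\xi\notin\Gamma_\nu$ and $\theta\in\Sigma_\nu$, then $\abs{\theta\cdot\xi}\geq\delta\abs{\xi}$. As $\widehat\psi$ decays rapidly and the sets $\Sigma_\nu$ are disjoint, it follows that
\[
\abs{m_j(\xi)}\lesssim(1+2^j\delta\abs{\xi})^{-d-1}.
\]
Recalling that $2^{-s}=\delta^2$, we deduce for $1\leq n\leq d$ that
\begin{equation}\label{square}
\sum_j(2^{j-s}\abs{\xi})^{2n}\abs{m_j(\xi)}^2\lesssim\delta^{2n}\sum_j\frac{(2^j\delta\abs{\xi})^{2n}}{(1+2^j\delta\abs{\xi})^{2d+2}}\lesssim\delta^2.
\end{equation}
Let $\norm{h}_2=1$ and define $h_j$ by $\widehat{h_j}=\overline{m_j}\,\widehat h$. Then $h_j\in W^{d,2}(\R^d)$, $\widehat{h_j}\in L^1$, and
\[
\langle F'',h\rangle=\sum_j\sum_{Q\in\G_j}\int b_Q\overline{h_j}.
\]
Since $\int b_Q=0$, we may subtract from $h_j$ its average over $Q$ in each integral. Using \eqref{cz} and \eqref{sobolev}, then the Cauchy--Schwarz inequality, and finally Plancherel's theorem with \eqref{square}, we get
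\begin{align*}
\abs{\langle F'',h\rangle}
&\lesssim\sum_{n=1}^d\sum_j\sum_{Q\in\G_j}\abs{Q}^{1/2}\,2^{(j-s)n}\norm{\nabla^nh_j}_{L^2(Q)}\\
&\leq V^{1/2}\sum_{n=1}^d\Bigl(\sum_j2^{2(j-s)n}\norm{\nabla^nh_j}_2^2\Bigr)^{1/2}\lesssim\delta V^{1/2}.
\end{align*}
Hence $\norm{F''}_2^2\lesssim\delta^2V\leq\delta V$, and the lemma is proved.
\end{proof}

\subsection{Estimate for the bad part}
For a weak type inequality we do not need a maximal estimate in $L^2$. It is enough to dominate the supremum by a small constant plus a function with small integral.

\begin{lemma}\label{max}
There is a function $W\geq0$, depending on $s$, $\omega$ and $f$, such that
\[
\sup_{k\in\Z}\,\abs[\Big]{\sum_{Q\in\F:\,j(Q)>k}u_Q}\lesssim2^{-s/6}+W\quad\text{a.e.},\qquad\norm{W}_1\lesssim2^{-s/6}\norm{f}_1.
\]
\end{lemma}

\begin{proof}
Let $Q^*$ be the triple of the dyadic cube of side $2^sl(Q)$ that contains $Q$. By \eqref{size} and \eqref{cz},
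\begin{equation}\label{small}
\abs{u_Q}\lesssim2^{-sd}\chi_{Q^*},\qquad\sum_{Q\in\F}\abs{Q^*}\lesssim2^{sd}\norm{f}_1.
\end{equation}
Each $Q^*$ has the form $2^j(a+[0,3)^d)$ with $a\in\Z^d$. Call the class of $(-1)^ja$ in $(\Z/3\Z)^d$ the \emph{type} of such a cube. The cubes of a given type and size tile $\R^d$. Bisecting one of them produces the cubes $2^{j-1}(2a+3e+[0,3)^d)$, $e\in\{0,1\}^d$, which have the same type because $2\equiv-1\pmod3$. So two cubes of the same type are nested or disjoint. As there are $3^d$ types, we may restrict the sum to those $Q$ for which $Q^*$ has one fixed type.

List these cubes as $Q_1,Q_2,\dots$ in order of non-increasing size. The sums to be estimated are then of the form $\sum_{i\leq n}u_{Q_i}$. Define
\[
\rho(i)=\#\{i'\leq i:Q_{i'}^*\supseteq Q_i^*\},\qquad N=\sum_i\chi_{Q_i^*}.
\]
By \eqref{small}, $N$ is finite almost everywhere. Fix $x$ with $N(x)<\infty$, and let $i_1<\dots<i_{N(x)}$ be the indices $i$ for which $x\in Q_i^*$. The corresponding cubes $Q_i^*$ form a decreasing chain, and any cube containing one of them contains $x$. Therefore $\rho(i_t)=t$ for each $t$. Consequently, for every $n$ there is an integer $0\leq t\leq N(x)$ such that
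\begin{equation}\label{rank}
\sum_{i\leq n}u_{Q_i}(x)=\sum_{i:\,\rho(i)\leq t}u_{Q_i}(x),
\end{equation}
and each value of $\rho$ contributes at most one non-zero term.

Let $L=\lceil2^{sd-s/6}\rceil$ and form the blocks
\[
U_p=\sum_{i:\,(p-1)L<\rho(i)\leq pL}u_{Q_i},\qquad p=1,2,\dots.
\]
The right side of \eqref{rank} consists of at most $N(x)/L$ complete blocks and fewer than $L$ further non-zero terms. By \eqref{small} the further terms contribute $\lesssim L2^{-sd}\lesssim2^{-s/6}$. The complete blocks contribute at most
\[
W(x)=\Bigl(\frac{N(x)}{L}\Bigr)^{1/2}\Bigl(\sum_p\abs{U_p(x)}^2\Bigr)^{1/2}.
\]
The blocks are sums over disjoint subfamilies of $\F$ which do not depend on $x$. So Lemma \ref{L2}, with Fatou's lemma for infinite subfamilies, gives $\sum_p\norm{U_p}_2^2\lesssim2^{-s/2}\norm{f}_1$. Also $\norm{N}_1/L\lesssim2^{s/6}\norm{f}_1$ by \eqref{small}. The Cauchy--Schwarz inequality yields
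\[
\norm{W}_1\lesssim2^{s/12}\,2^{-s/4}\norm{f}_1=2^{-s/6}\norm{f}_1.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{Main}. Let $\omega$ be either $\Omega$ or $\abs{\Omega}$, and for $s\geq1$ put
\[
\omega_s^-=\omega\chi_{\{\abs{\omega}\leq2^{s/12}\}},\qquad\omega_s^+=\omega-\omega_s^-.
\]
If $j\leq j(Q)$, then $K_j^\omega*b_Q$ vanishes outside $3Q$. So, almost everywhere outside $E$, we have $S_\omega b\leq\mathcal B^++\mathcal B^-$, where
\[
\mathcal B^+=\sum_{s\geq1}\sum_{Q\in\F}\abs[\big]{K_{j(Q)+s}^{\omega_s^+}*b_Q},\qquad
\mathcal B^-=\sum_{s\geq1}\sup_{k\in\Z}\,\abs[\Big]{\sum_{j(Q)>k}K_{j(Q)+s}^{\omega_s^-}*b_Q}.
\]
By \eqref{size}, \eqref{cz} and \eqref{normal},
\[
\norm{\mathcal B^+}_1\lesssim\norm{f}_1\sum_{s\geq1}\norm{\omega_s^+}_1\lesssim\norm{f}_1\int_{\Sp^{d-1}}\abs{\Omega}\log(e+\abs{\Omega})\,d\theta\leq\norm{f}_1.
\]
For each $s$ apply Lemma \ref{max} to $2^{-s/12}\omega_s^-$, and call the resulting function $W_s$. Then
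\[
\mathcal B^-\lesssim\sum_{s\geq1}2^{s/12}\bigl(2^{-s/6}+W_s\bigr)\lesssim1+\sum_{s\geq1}2^{s/12}W_s,
\]
and the last sum has integral $\lesssim\sum_{s\geq1}2^{-s/12}\norm{f}_1\lesssim\norm{f}_1$.

Inserting these bounds for both choices of $\omega$ into \eqref{pointwise}, we find a constant $C_1=C_1(d)$ and a function $H\geq0$ with $\norm{H}_1\lesssim\norm{f}_1$ such that
\[
T_\Omega^*f\leq C_1(1+T_\Omega^*g+H)\qquad\text{a.e. outside }E.
\]
By \eqref{good} and Chebyshev's inequality,
\[
\abs{\{T_\Omega^*f>3C_1\}}\leq\abs{E}+\abs{\{T_\Omega^*g>1\}}+\abs{\{H>1\}}\lesssim\norm{f}_1.
\]
This proves Theorem \ref{Main}.\qed

\end{document}
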